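\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Rotor Walks with Sublogarithmic Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dof}{\bf\boldmath}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}
\maketitle

\begin{abstract}
A rotor walk is released $n$ times from a fixed vertex, and is stopped each
time at one of two targets. For a particular initial rotor configuration on
$\Z^2$, Holroyd and Propp showed that the frequency with which a given target
is hit lies within $C\ln n/n$ of the hitting probability for random walk.
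They asked whether the logarithm is needed, and what happens for other
configurations and dimensions. We improve their bound to
$C(\ln n)^{4/5}(\ln\ln n)^{2/5}/n$, for every $n$. We also prove the bound
$C\ln n/n$ for all initial configurations on $\Z^d$, and show that it is
attained by some configurations on $\Z^2$. The main proof represents the walk
as the solution of an integer minimization problem, which is then analyzed
using exponential sums.
\end{abstract}

\section{Introduction}

Consider a connected, locally finite simple graph, with a cyclic order on the
neighbors of each vertex (the {\dof rotor mechanism}). Every vertex carries a
{\dof rotor} that points to one of its neighbors. In one step of the
{\dof rotor walk}, a particle advances the rotor beneath it by one place and
moves to the neighbor now indicated.

Fix vertices $a,b,c$ with $b\ne c$. In a {\dof run}, the particle starts at
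$a$ and walks until it first steps onto $b$ or $c$. We perform runs one after
another without resetting the rotors. If the first $n$ runs all end, let $n_b$
be the number of them that end at $b$.

Write $T_b,T_c$ for the hitting times of simple random walk, and put
$$h(x):=\P_x(T_b<T_c)+\tfrac12\P_x(T_b=T_c=\infty).$$
The second term vanishes on $\Z^2$. For a function $f$ on the vertices, let
$f_a:=f(a)$ if $a\notin\{b,c\}$, and otherwise let $f_a$ be the mean of $f$
over the neighbors of $a$. (This has the same effect as splitting $a$ into a
source and a target, as is done in \cite{hp}.) The {\dof discrepancy} after
$n$ runs is
$$D_n:=nh_a-n_b .$$

Holroyd and Propp \cite[Theorem 1]{hp} proved that $D_n$ is bounded when the
sum of $|h(x)-h(y)|$ over all edges converges. On $\Z^d$ with $d\ge2$ this sum
diverges, and that is the case studied here. We first state the results, and
then comment on the method and on earlier work.

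\subsection{Sublogarithmic discrepancy on $\Z^2$}

Let the rotors on $\Z^2$ turn anticlockwise, and number the directions East,
North, West, South by $0,1,2,3$. The {\dof Holroyd--Propp configuration} is
\begin{equation}\label{config}
r_0(x):=\Big\lfloor\tfrac12+\tfrac2\pi\arg\big(x_1-\tfrac12,x_2-\tfrac12\big)
\Big\rfloor \bmod 4 .
\end{equation}
The two diagonals through $(\frac12,\frac12)$ cut the plane into four sectors,
and in each sector all rotors point outwards. With this initial configuration
every run ends, and $|D_n|\le C\ln n$ \cite[Theorem 5]{hp}. The first open
question in \cite{hp} asks whether $D_n$ is in fact bounded. Our main result
lowers the power of the logarithm.

\begin{thm}[Sublogarithmic discrepancy]\label{main}
Let $a,b,c\in\Z^2$ with $b\neq c$, and start from the configuration
\eqref{config}. There is a constant $C=C(a,b,c)$ such that for all $n\ge3$,
$$\Big|h_a-\frac{n_b}{n}\Big|\le
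\frac{C\,(\ln n)^{4/5}(\ln\ln n)^{2/5}}{n}.$$
\end{thm}

To our knowledge, no bound $D_n=o(\ln n)$ was previously known in this
setting. Theorem \ref{main} does not decide whether $D_n$ is bounded, and we
have not been able to prove or disprove that.

\subsection{Arbitrary initial configurations}

The same question in \cite{hp} goes on to ask about other configurations and
higher dimensions. On $\Z^2$ we determine the order of the worst case.

\begin{thm}[Arbitrary configurations]\label{any}
Let $a,b,c\in\Z^d$ with $b\ne c$ and $d\ge2$. There is a constant
$C=C(d,a,b,c)$ with the following properties.
\begin{enumerate}
\item[(i)] For every rotor mechanism and initial configuration, and every
$n\ge2$ such that the first $n$ runs end, $|D_n|\le C\ln n$.
\item[(ii)] If $d=2$ and the rotors turn anticlockwise, there is an initial
configuration for which every run ends and $D_n\ge C^{-1}\ln n$ for all
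sufficiently large $n$.
\end{enumerate}
\end{thm}

So a bound $C/n$ for hitting frequencies is false on $\Z^2$ for general
configurations, and Theorem \ref{main} depends on the special form of
\eqref{config}.

\subsection{General graphs}

Theorem \ref{any}(i) comes from an estimate that needs no summability
hypothesis on $h$. Write $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$.

\begin{prop}[Test functions]\label{test}
There is a constant $C$, depending only on the graph and on $a,b,c$, such that
whenever the first $n\geq1$ runs end, every function $f$ with $f(b)=1$ and
$f(c)=0$ satisfies
$$|nf_a-n_b|\le 2\sum_{\text{\rm edges }xy}|f(x)-f(y)|
+Cn\sum_{x\notin\{b,c\}}|\Delta f(x)| .$$
\end{prop}

The choice $f=h$ recovers \cite[Theorem 1]{hp} for walks on graphs, apart from
the value of the constant.

\subsection{Further remarks}

\paragraph{Method.}
The discrepancy is a sum of bounded contributions, one from each dyadic
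annulus. For Theorem \ref{main} we show that most of these are small. The
final rotors determine an orientation of the edges. This orientation certifies
that a certain function, whose values are integers up to a fixed shift, is a
best approximation to the electrical potential $H$ of the $n$ particles. A
local bias in the orientation would mean that the approximation can be
improved by tilting $H$. We rule this out by showing that $H$ modulo $1$ is
statistically almost unchanged when a harmonic quadratic is added to it.

\paragraph{Related work.}
The rotor walk originates in \cite{pddk}. The other two questions of \cite{hp}
concern recurrence and escape rates, and were taken up by Angel and Holroyd
\cite{ah} and by Florescu, Ganguly, Levine and Peres \cite{fglp}. Bou-Rabee
and Peres \cite{bp} recently proved recurrence on $\Z^2$ for independent
uniform initial rotors.

Several ideas used below are borrowed. Proposition \ref{test} is a short
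variation on the argument of \cite{hp}, phrased using the comparison of net
flow with the gradient of the odometer from Levine and Peres \cite{lp}. The
link between rotor-routing on a finite plane graph and orientations is due to
Baker and Wang \cite{bw}, Yuen \cite{yuen}, and Backman, Baker and Yuen
\cite{bby}, building on Bernardi \cite{bernardi}. Lemma \ref{orient} is a
version of it, which we prove directly. Orientations describe Voronoi cells of
graph lattices in \cite{bhn}. The comparison of block energies in Section
\ref{inner-sec} is in the spirit of variational homogenization \cite{dm,as}.
The use of Vinogradov's method to save a power of a logarithm follows the
example of Walfisz's work on divisor sums \cite{walfisz}.

\paragraph{Conventions.}
Constants $C$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only
on the graph and on $a,b,c$. Since $|D_n|\le n$, we may assume in Theorems
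\ref{main} and \ref{any} that $n$ is large. We write $N:=\ln n$. Points of the
plane are identified with complex numbers, and $e_1=1$, $e_2=i$.

\section{Proofs for arbitrary configurations}

A {\dof flow} is an antisymmetric function on directed edges. Put
$$\nabla f(x,y):=f(x)-f(y),\qquad \dv F(x):=\sum_{y\sim x}F(x,y),$$
and let $(F,F')$ be the sum of $FF'$ over undirected edges. Then
$\dv\nabla f=-\Delta f$, and $(\nabla f,F)=\sum_x f(x)\dv F(x)$ if $f$ or $F$
has finite support.

Stop at the end of run $n$. Let $u(x)$ be the number of steps taken from $x$,
and let $J(x,y)$ be the number of steps from $x$ to $y$ minus the number from
$y$ to $x$. Put
$$\sigma:=\dv J=n\ind_a-n_b\ind_b-(n-n_b)\ind_c,\qquad
\eps:=J-\nabla(u/\deg).$$
By the rotor rule $|\eps|\le2$. Also $\eps$ vanishes on any edge whose two
endpoints both have their rotors in the initial position.

\begin{lemma}\label{odometer}
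We have $u(x)\le Cn\deg(x)$ for all $x$.
\end{lemma}

\begin{proof}
A vertex $x$ sends at least $\lfloor u(x)/\deg(x)\rfloor$ steps to each
neighbor. Following a shortest path from $a$ to $\{b,c\}$ gives $u(a)\le Cn$.
(If $a\in\{b,c\}$ then $u(a)=n$.)

It remains to recall that no directed edge is used twice in the period from
one departure from $a$ to the next; compare \cite[Section 3]{ah}. Indeed, let
$(x,y)$ be the first edge to be repeated in such a period. Then $x\ne a$, and
$x$ has been left $\deg(x)+1$ times. So it has been entered that many times,
and some incoming edge was repeated earlier, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
We have $(\nabla f,J)=nf(a)-n_b$ and
$(\nabla f,\nabla(u/\deg))=-\sum_x u(x)\Delta f(x)/\deg(x)$. In the last sum,
a term with $x\in\{b,c\}$ vanishes unless $x=a$, when it equals
$n(f_a-f(a))$. Therefore
\begin{equation}\label{identity}
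nf_a-n_b=(\nabla f,\eps)-\sum_{x\notin\{b,c\}}\frac{u(x)}{\deg(x)}\Delta f(x).
\end{equation}
Now use $|\eps|\le2$ and Lemma \ref{odometer}.
\end{proof}

On $\Z^d$, let $g$ be the potential kernel, normalized so that $g(0)=0$ and
$\Delta g=\ind_0$. (For $d\ge3$ it is an affine function of the Green
function.) For fixed $k\ge1$, its differences of order $k$ are
$O((1+|x|)^{2-d-k})$; see \cite[Chapters 4 and 6]{ll}. Optional stopping gives
\begin{equation}\label{h-formula}
h(x)=\frac12+\frac{g(x-c)-g(x-b)}{2g(b-c)}.
\end{equation}
Fix a smooth function $\psi$ that equals $1$ for $|x|\le1$ and $0$ for
$|x|\ge2$, and set
$$h_R(x):=\tfrac12+\psi(x/R)\big(h(x)-\tfrac12\big).$$
If $R$ exceeds a constant $R_0$, then $h_R=h$ near $a,b,c$. Off $\{b,c\}$, the
function $\Delta h_R$ is $O(R^{-d-1})$ and is supported in
$R-1\le|x|\le2R+1$.

\begin{proof}[Proof of Theorem \ref{any}(i)]
Apply Proposition \ref{test} to $f=h_n$, that is, to $h_R$ with $R=n$. Since
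$|\nabla h_R|\lesssim(1+|x|)^{-d}$, the first sum is $O(\ln n)$. The second
sum is $O(1/n)$.
\end{proof}

From now on $d=2$. For a finitely supported flow $F$ let
$PF:=-\nabla(g*\dv F)$. This is the orthogonal projection in $\ell^2$ whose
kernel consists of the divergence-free flows. Its matrix entries are second
differences of $g$. Summing third differences shows the following.
\begin{equation}\label{far}
\parbox{0.82\textwidth}{If $|F|\le2$ and $F$ vanishes within distance $R$ of
an edge $e$, then $PF(e)$ changes by $O(1/R)$ when $e$ is translated by a unit
vector.}
\end{equation}
Define the {\dof potential} $H:=-g*\sigma$. Since $PJ=\nabla H$ and
$P\nabla u=\nabla u$,
\begin{equation}\label{proj}
J-\nabla H=\eps-P\eps .
\end{equation}

We need estimates for $H$ that are uniform in the number of derivatives. Say
that a finitely supported $\varphi:\Z^2\to\R$ has {\dof order} $j$ if $j$ is
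the least non-negative integer for which the complex moment
$\mu:=\sum_z\varphi(z)z^j/j!$ is non-zero. Let
$\Omega_R:=[R/8,8R]\times[-8R,8R]$.

\begin{lemma}[The potential]\label{potential}
There are $s\in\{1,2\}$ and a complex $\beta\ne0$, depending only on $a,b,c$,
and a smooth extension of $H$ to a half-plane $x_1>C$, with the following
properties. Put $\Lambda(x):=n\beta x^{-s}$, and let
$R_0\le R\le 2n^{1/(s+1)}$ and $x\in\Omega_R$.
\begin{enumerate}
\item[(i)] For every multi-index $\alpha$,
$|\partial^\alpha H(x)|\le C^{|\alpha|+1}|\alpha|!\,nR^{-s-|\alpha|}$.
\item[(ii)] Let $\varphi$ have order $j\le2$ and support in $[-W,W]^2$, where
$1\le W\le R/100$. Put $\Phi(x):=\sum_z\varphi(z)H(x+z)$. Then for all
$k\ge0$,
$$\big|\partial_1^k\Phi(x)-\re\big(\mu\Lambda^{(k+j)}(x)\big)\big|
\le C^{k+1}k!\,W^3\|\varphi\|_1\,nR^{-s-j-k-1}.$$
\end{enumerate}
The same estimates hold for $h-\frac12$, with $n$ and $s$ replaced by $1$,
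another $\beta$, and any $R\ge R_0$.
\end{lemma}

\begin{proof}
Define $\lambda=\lambda(t)\ge0$ by $\cosh\lambda=2-\cos t$. On $[0,\pi]$ we
have $t/2\le\lambda\le t$ and $\lambda=t+O(t^3)$. Fourier inversion in the
second coordinate gives
$$g(x)=\frac1{4\pi}\int_{-\pi}^{\pi}
\frac{1-e^{-x_1\lambda+ix_2t}}{\sinh\lambda}\,dt\qquad(x_1\ge0).$$
Fix a real function $\nu\ne0$ on $\{a,b,c\}$ with sum zero. Let $s$ be its
order and $\nu_s$ the corresponding moment. By the Vandermonde determinant
$s\le2$, and $s=1$ if $\nu$ is supported on two points. For $x_1>C$, the
function $G_\nu:=-g*\nu$ is given by
$$G_\nu(x)=\frac1{2\pi}\re\int_0^\pi
\frac{\hat\nu(t)\,e^{-x_1\lambda+ix_2t}}{\sinh\lambda}\,dt,\qquad
\hat\nu(t):=\sum_z\nu(z)e^{z_1\lambda-iz_2t}.$$
We use this formula to extend $G_\nu$ to real $x$. Expanding the exponential
gives $\hat\nu(t)=\overline{\nu_s}\,t^s+O(t^{s+1})$. Differentiation under the
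integral now proves (i) for $G_\nu$, with $n=1$.

To form $\partial_1^k\sum_z\varphi(z)G_\nu(x+z)$, we multiply the integrand by
$(-\lambda)^k$ and by
$$\sum_z\varphi(z)e^{-z_1\lambda+iz_2t}
=\bar\mu(-t)^j+O\big(W^3\|\varphi\|_1t^{j+1}e^{2Wt}\big).$$
Replace each factor by its leading term, replace $\lambda$ and $\sinh\lambda$
by $t$, and extend the integral to $(0,\infty)$. The error is at most
$$C(k+1)W^3\|\varphi\|_1\int_0^\infty t^{s+j+k}(1+Rt^2)e^{-Rt/32}\,dt,$$
which is within the bound in (ii) for $n=1$. The main term is
$$\frac{(-1)^{k+j}(s+j+k-1)!}{2\pi}\re\big(\mu\nu_sx^{-s-j-k}\big).$$
This proves (ii) for $G_\nu$, with $\beta=(s-1)!\,\nu_s/(2\pi)$.

By \eqref{h-formula}, $h-\frac12$ is a multiple of $G_{\ind_b-\ind_c}$.
Finally,
$$H=nG_\nu+D_nG_{\ind_b-\ind_c},\qquad
\nu:=\ind_a-h_a\ind_b-(1-h_a)\ind_c\ne0 .$$
Theorem \ref{any}(i) gives $|D_n|\lesssim N\lesssim nR^{-s}$, so the second
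term of $H$ is absorbed by the stated bounds.
\end{proof}

We keep this value of $s$, and write
$$R_1:=n^{1/(s+1)},\qquad R_2:=n^{1/(s+2)} .$$
The first derivatives of $H$ have size about $1$ at distance $R_1$ from the
origin, and the second derivatives at distance $R_2$.

\begin{proof}[Proof of Theorem \ref{any}(ii)]
For $x\notin\{b,c\}$, let
$\gamma_x(k):=\sum_{l=1}^k\big(h(x)-h(x+i^l)\big)$. As $h$ is harmonic at $x$,
this depends only on $k$ modulo $4$. Apply \eqref{identity} to $f=h$ and group
the steps by their starting vertex. As in \cite{hp}, we obtain
\begin{equation}\label{rotor-sum}
D_n=\sum_{x\notin\{b,c\}}\big[\gamma_x(r_n(x))-\gamma_x(r_0(x))\big]+O(1),
\end{equation}
where $r_0$ and $r_n$ are the initial and final configurations.

On the outer vertex boundary of each square $[-2^k,2^k]^2$, set the rotors so
that they will next point into the square. At every other $x$, let $r_0(x)$
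minimize $\gamma_x$. A rotor walk that starts with arbitrarily large squares
bounded in this way visits every vertex infinitely often
\cite[Section 3]{ah}. A finished run changes only finitely many rotors, so
every run ends. The boundary vertices contribute
$O(\sum_k2^k4^{-k})=O(1)$ to \eqref{rotor-sum}, and all other terms are
non-negative.

Let $h_1,h_2$ be the partial derivatives of the approximation to $h$ in Lemma
\ref{potential}. For $x$ in the East sector, the four values of $\gamma_x$ are
$0,-h_2,h_1-h_2,h_1$, up to $O(|x|^{-3})$. Fix a narrow cone in
$|\arg x|<\pi/8$ on which $|h_1|,|h_2|\asymp|x|^{-2}$ and
$|\re\Lambda''|\asymp n|x|^{-s-2}$. This is possible because only finitely
many directions must be avoided. For each power of two $R$ in
$[NR_2,R_1/N]$, choose a square $Q$ of side $\asymp R$ in the cone, with
$R+1<x_1<2R$ on $Q$. Every $x\in Q$ with $r_n(x)\ne r_0(x)$ contributes
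$\gtrsim R^{-2}$ to \eqref{rotor-sum}. There are $\asymp N$ values of $R$, so
it suffices to find $\gtrsim R^2$ such vertices in $Q$.

Write $\eps=\eps'+\eps''$, where $\eps'$ is the restriction to edges within
$Q$. Put $A:=nR^{-s-2}$, so that $A\le1/N$ and $AR\ge N$. On the concentric
square of half the side, consider
$$y(x):=(\nabla H-P\eps'')(x,x+e_1).$$
By Lemma \ref{potential} and \eqref{far}, the increments $y(x+e_1)-y(x)$ have
constant sign and size $\asymp A$. Hence $y$ is at distance at least $1/4$
from $\Z$ at $\gtrsim R^2$ points. But $J$ is integer-valued, and
$J-y=\eps'-P\eps'$ there by \eqref{proj}. Thus
$\|\eps'\|_2^2\ge\|\eps'-P\eps'\|_2^2\gtrsim R^2$. So $\eps'$ is non-zero on
$\gtrsim R^2$ edges, and each of these has an endpoint with $r_n\ne r_0$.
\end{proof}

\section{The rotor walk as an energy minimizer}

In the rest of the paper the initial configuration is \eqref{config}. Let
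$B(k):=(-k,k]^2\cap\Z^2$. The $k$th {\dof layer} is $B(k)\setminus B(k-1)$,
and $\rho(x)$ denotes the index of the layer containing $x$. An edge is
{\dof tangential} if its ends lie in the same layer, and {\dof radial}
otherwise. Let $\tau$ be the divergence-free flow that sends $\frac12$
clockwise around each layer, and put
$$I:=J+\tau,\qquad Z:=I-\nabla H=\tau+\eps-P\eps .$$
The walk enters at most one new layer between visits to $a$
\cite[Lemma 17]{hp}. Since $u(a)\le Cn$, the flow $\eps$ is supported in
$B(Cn)$. The decay of the entries of $P$ then gives
\begin{equation}\label{Z-bound}
|Z|\lesssim N\quad\text{everywhere.}
\end{equation}
Fix $K\ge n$ such that the walk has stayed in $B(K-1)$.

\begin{lemma}[Orientation]\label{orient}
There are a function $U$ on $B(K)$, with $U-\rho/2$ integer-valued, and a flow
$\omega$ with values $\pm\frac12$, such that
$$I=\nabla U+\omega$$
on all edges of $B(K)$ not contained in $B(k_0)$. On the remaining edges the
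same holds with error $O(1)$. Here $k_0$ depends only on $a,b,c$.
\end{lemma}

\begin{proof}
For a rotor configuration and a face (unit square) $F$, count the rotors at
corners of $F$ that point anticlockwise along its boundary. Let $\chi_0(F)$
and $\chi_n(F)$ be this count in the initial and final configurations. Here we
include the rotors at $b$ and $c$, even if they never move. At a corner $x$ of
$F$, the two edges of $F$ have directions $k$ (anticlockwise) and $k+1$. The
number of steps from $x$ in direction $k$, minus the number in direction
$k+1$, is $\ind[r_n(x)=k]-\ind[r_0(x)=k]$. Hence the anticlockwise circulation
of $J$ around $F$ is
$$\operatorname{circ}J=\chi_n-\chi_0 .$$
From \eqref{config}, $\chi_0$ is $0$ on the faces centered on the two
diagonals, and $1$ on all others. The circulation of $\tau$ is $-2$ on the
central face $F_0=[0,1]^2$, is $-1$ on the other diagonal faces, and is $0$
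elsewhere. So
$$\operatorname{circ}\tau=\chi_0-1-\ind_{F_0}.$$

Modify the final configuration by deleting the rotor at $b$ and redirecting
the rotors on a fixed self-avoiding path from $c$ to $b$ along that path. Let
$\chi'$ be the new count. The modified rotors form no directed cycle. Indeed,
a cycle cannot meet the path. Off the path, a visited vertex points to $b$, to
$c$, or to a vertex whose last exit came later, while an unvisited vertex
points into the next layer.

Contract all vertices outside $B(K)$ to a single vertex. In the resulting
plane graph, the modified rotors form a spanning forest with two components.
By Euler's formula, there are as many non-forest edges as faces. Their dual
edges connect all the faces, because the forest has no cycles. A connected
graph with as many edges as vertices admits a bijection that assigns each edge
to one of its endpoints. So we can match each non-forest edge with a face that
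it borders.

Orient each non-forest edge anticlockwise around its matched face, and each
forest edge along its rotor. Let $\omega$ equal $\frac12$ in the direction of
this orientation. Exactly $\chi'(F)+1$ of the four edges of $F$ are oriented
anticlockwise, so $\operatorname{circ}\omega=\chi'-1$.

The flow $I-\frac12\nabla\rho-\omega$ is integer-valued. Its circulation on
the faces within $B(K)$ is $\chi_n-\chi'-\ind_{F_0}$. This is bounded and is
supported on a fixed finite set of faces. It also has sum zero, since each
rotor is counted for one face and we deleted one rotor. We can therefore
cancel it by subtracting a bounded integer flow supported in a fixed box
$B(k_0)$. What remains is $\nabla V$ for an integer-valued $V$. Take
$U:=V+\rho/2$.
\end{proof}

We enlarge $k_0$ so that $a,b,c\in B(k_0)$. The next inequality is the source
of all our energy comparisons.

\begin{lemma}[Minimality]\label{minimal}
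On an edge of $B(K)$ not contained in $B(k_0)$, if $\nabla(U'-U)$ is an
integer and $q\in\R$, then
$$(\nabla U'-q)^2\ge(\nabla U-q)^2+2(I-q)\nabla(U'-U).$$
\end{lemma}

\begin{proof}
With $k=\nabla(U'-U)$, the left side minus the right side is $k^2-2\omega k$,
which is non-negative since $2\omega=\pm1$.
\end{proof}

Our first application shows that large scales do not matter.

\begin{lemma}[Outer scales]\label{outer}
We have $|\nabla U|\le\frac12$ on all edges of $B(K)$ outside $B(CR_1N^2)$.
\end{lemma}

\begin{proof}
For $k\ge k_0$, let $w_k$ be the sum of $(\nabla U)^2$ over the tangential
edges of layer $k$. Let $\mathcal E_k$ be the sum of
$(\nabla U)^2-\frac14\ind[\text{radial}]$ over the edges of $B(K)$ not
contained in $B(k)$. All the summands are non-negative integers, and
$\mathcal E_{k-1}\ge\mathcal E_k+w_k$.

We claim that $\mathcal E_k\le w_k^2$. Let $U^*$ be the maximum of $U$ on
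layer $k$, and let $x^*$ be the point of $B(k)$ nearest to $x$. Put $U':=U$ on
$B(k)$, and
$$U'(x):=\min\{U(x^*),U^*-l\}+l/2\qquad\text{on layer }k+l .$$
Then $U'-U$ is integer-valued, and $\nabla U'=\pm\frac12$ on radial edges
outside $B(k)$. Each layer has tangential energy at most $w_k$ for $U'$. This
energy vanishes when $l\ge w_k$, because $U$ varies by at most $w_k$ on layer
$k$. So the analogue of $\mathcal E_k$ for $U'$ is at most $w_k^2$. Now sum
Lemma \ref{minimal} with $q=0$ over $B(K)$. The linear term vanishes, since
$I$ restricted to $B(K)$ has divergence $\sigma$ and $U'=U$ at $a,b,c$. The
claim follows.

Thus $\mathcal E_{k-1}\ge\mathcal E_k+\sqrt{\mathcal E_k}$. Whenever
$\mathcal E_k\ge1$, this gives
$\sqrt{\mathcal E_{k-1}}\ge\sqrt{\mathcal E_k}+\frac13$. On layer
$k=\lceil R_1\rceil$ we have $|\nabla U|\lesssim N$, by \eqref{Z-bound} and
Lemma \ref{potential}(i) (applied in each sector). So
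$\sqrt{\mathcal E_k}\le w_k\lesssim R_1N^2$ there, and $\mathcal E$ reaches
zero within $CR_1N^2$ further layers.
\end{proof}

Choose a power of two $R^*\asymp R_1N^2$ such that Lemma \ref{outer} applies
wherever $|x|\ge R^*/2$, and put $f=h_{R^*}$. By Lemma \ref{orient}, the
function $y:=U-u/4$ has bounded gradient, and $\eps=\omega-\tau+\nabla y$ up
to a bounded error in $B(k_0)$. Since $(\nabla f,\tau)=0$, identity
\eqref{identity} becomes
$$D_n=(\nabla f,\omega)-\sum_{x\in\{b,c\}}y(x)\Delta f(x)
-\sum_{x\notin\{b,c\}}U(x)\Delta f(x)+O(1).$$
The first sum is $O(1)$, because $\Delta f(b)=-\Delta f(c)$. In the second,
the coefficients $\Delta f(x)$ have sum zero and absolute sum $O(1/R^*)$,
while $U$ varies by $O(R^*)$ on their support. So that sum is $O(1)$ too.
Hence
\begin{equation}\label{dyadic}
D_n=\sum_{R}X_R+O(1),\qquad X_R:=\big(\nabla(h_R-h_{R/2}),\omega\big),
\end{equation}
where $R$ ranges over the powers of two in $[2R_0,R^*]$.

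Regard a flow $F$ as the vector field $F(x)=(F(x,x+e_1),F(x,x+e_2))$. In
particular, a vector in $\R^2$ is a constant flow. The field
$\nabla(h_R-h_{R/2})$ is supported where $R/2-1\le|x|\le2R+1$. It has size
$O(R^{-2})$ and Lipschitz constant $O(R^{-3})$. So $X_R=O(1)$.

To do better, let $1\le S\le R/1000$, and let $\bar\omega$ be a weighted
average of translates of $\omega$ by vectors in $[-S,S]^2$. The part of $X_R$
that comes from the East sector is then
\begin{equation}\label{average}
O\Big(\frac SR+\frac1{R^2}\sum_{x\in\mathcal A}|\bar\omega(x)|\Big),
\end{equation}
where $\mathcal A:=\{x\in\Z^2:R/4\le x_1\le4R,\ |x_2|\le x_1-10S\}$. The other
three sectors are handled by rotating about $(\frac12,\frac12)$, which merely
moves $a,b,c$. So it will be enough to bound \eqref{average}. Note that
$\rho(x)=x_1$ within distance $3S$ of $\mathcal A$.

We use the following weights. For an integer $\ell\geq 2$, let $\zeta(z)$ be
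the multiple of $(1-\|z\|_\infty/\ell)_+$ for which $\sum_z\zeta(z)^2=1$. It
has size $O(\ell^{-1})$ and Lipschitz constant $O(\ell^{-2})$. The
{\dof block} centered at $x$ gives weight $\zeta_e^2:=\zeta(z)^2$ to each of
the two edges $e$ from $x+z$ to $x+z+e_1$ and to $x+z+e_2$. We write
$\langle\cdot\rangle$ for the weighted sum over these edges.

\begin{lemma}[Middle scales]\label{middle}
If $NR_2\le R\le R_1/N^2$, then $X_R=O(1/N)$.
\end{lemma}

\begin{proof}
Put $A:=nR^{-s-2}$, so that $A\le1/N$ and $AR\ge N^4$. Take
$S=\ell=\lceil R/N\rceil$ and $\bar\omega(x):=\sum_z\zeta(z)^2\omega(x+z)$,
and consider the block centered at $x\in\mathcal A$. We compare $U$ with its
translate $U'=U(\cdot+y)$ by a unit lattice vector $y$. Since $\rho$ is linear
here, $\nabla(U'-U)$ is integer-valued. Write
$$v:=U-H,\quad v':=v(\cdot+y),\quad w:=v'-v,\quad H':=H(\cdot+y)-H .$$
Then $\nabla v=Z-\omega$, and so $|\nabla v|,|w|\lesssim N$. Lemma
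\ref{minimal} with $q=\nabla H$ reads
$$(\nabla v'+\nabla H')^2\ge(\nabla v)^2+2Z(\nabla w+\nabla H').$$
Since $Z-\nabla v'=\omega-\nabla w$, this rearranges to
$$2\omega\nabla H'\le\big[(\nabla v')^2-(\nabla v)^2\big]+(\nabla H')^2
-2(Z-\nabla H')\nabla w .$$
Apply $\langle\cdot\rangle$. The square bracket contributes $O(N^2/\ell)$, by
shifting the weights. So does the last term, by summation by parts, because
$Z-\nabla H'$ is divergence-free on the block. Therefore
$\langle\omega\nabla H'\rangle\lesssim N^2/\ell+A^2$.

On the other hand, Lemma \ref{potential}(ii) applied to second differences
gives
$$\langle\omega\nabla H'\rangle
=-\re\big(y\Lambda''(x)\bar\omega(x)\big)+O(A\ell/R),$$
with $\bar\omega(x)$ read as a complex number. For one of the four choices of
$y$, the main term is $\gtrsim A|\bar\omega(x)|$. Hence
$|\bar\omega(x)|\lesssim N^2/(\ell A)+A+\ell/R\lesssim1/N$. Now apply
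\eqref{average}.
\end{proof}

\section{Equidistribution of the potential}\label{equi-sec}

It remains to treat $R<R_2$. For such $R$ put
$$L:=\ln R,\qquad m:=\Big\lceil\frac{4N}{L}\Big\rceil,\qquad
T:=c_0\min\Big\{\frac{L}{m^2\ln N},\ \ln\frac{R_2}{R}\Big\}.$$
Here $c_0$ is a small constant, chosen in Lemma \ref{expsum}. Throughout this
section we assume
\begin{equation}\label{assume}
T\ge C_0\,m^2\ln N,
\end{equation}
where $C_0$ is a large constant, chosen last. Note that $N/L\ge3$, and that
$12\le m\le N$. We write $\avg_x$ for the average over the lattice points of
$[R/4,4R]\times[-4R,4R]$.

We quote two classical estimates. Let $\Phi$ be a smooth real function with
$\lambda\le|\Phi^{(k)}|/k!\le2\lambda$ on an interval containing $Q\ge2$
consecutive integers. Let $\Sigma$ be the mean of $e^{2\pi i\Phi}$ over those
integers. If $2\le k\le7$, van der Corput's estimate
\cite[Theorems 5.9, 5.11, 5.13]{titchmarsh} gives
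\begin{equation}\label{vdc}
|\Sigma|\le C\big(\lambda^{1/(2^k-2)}+Q^{-2^{2-k}}\lambda^{-1/(2^k-2)}\big).
\end{equation}
If $k\ge8$ and $\lambda^{-1/3}\le Q\le\lambda^{-1}$, Vinogradov's estimate
\cite[Lemma 6.12]{titchmarsh} gives
\begin{equation}\label{vino}
|\Sigma|\le C\exp\Big(Ck\ln^2k-\frac{\ln Q}{Ck^2\ln k}\Big)\ln Q .
\end{equation}
The constants in both are absolute.

Let $\mathcal P:=\{-m,\dots,2m\}\times\{0,1\}$.

\begin{lemma}[Exponential sums]\label{expsum}
Let $\varphi:\mathcal P\to\Z$ have order $j\le2$ and satisfy
$\|\varphi\|_1\le e^T$. Put $\Phi(x):=\sum_z\varphi(z)H(x+z)$. Then
$$\big|\avg_x e^{2\pi i\Phi(x)}\big|\lesssim e^{-T}.$$
\end{lemma}

\begin{proof}
Since $\varphi$ is integer-valued, $|\mu|\ge\frac12$. So $F:=|\mu|nR^{-s-j}$
satisfies $\frac12e^{3T/c_0}\le F\le n^2$. Let $k\ge2$ be the least integer
with $F\le R^{k-3/2}$. Then $k\le2N/L+\frac52\le m$. By Lemma
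\ref{potential}(ii) and \eqref{assume},
$$\frac{\partial_1^k\Phi(x)}{k!}=A(x)\big(\cos\vartheta(x)+O(e^{-3T})\big).$$
Here $A(x):=|\mu\Lambda^{(k+j)}(x)|/k!=FR^{-k}e^{O(k)}$, and $\vartheta(x)$ is
a constant minus $(s+j+k)\arg x$.

The points with $|\cos\vartheta|<2e^{-T}$ lie in $O(m)$ cones of total angle
$O(e^{-T})$. They therefore make up a proportion $O(e^{-T})$ of all points.
Cut each row into intervals of $Q:=\lfloor Re^{-3T}\rfloor$ points, discarding
the remainder. On each interval, $\vartheta$ and $\ln A$ vary by
$O(me^{-3T})$. So on an interval that contains a point with
$|\cos\vartheta|\ge2e^{-T}$, we have
$$\lambda\le|\partial_1^k\Phi|/k!\le2\lambda,\qquad
\lambda=FR^{-k}e^{O(T)} .$$
It suffices to prove $|\Sigma|\le e^{-T}$ on such intervals. In what follows,
the constants in $O(T)$ do not depend on $c_0$.

We have $FR^{-k}\le R^{-3/2}$, and also $FR^{-k}>R^{-5/2}$ if $k\ge3$. If
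$k=2$, then \eqref{vdc} gives $|\Sigma|\le e^{O(T)}(R^{-3/4}+F^{-1/2})$. If
$3\le k\le7$, it gives $|\Sigma|\le e^{O(T)}R^{-1/100}$. If $k\ge8$, then
$\lambda^{-1/3}\le R^{5/6}e^{O(T)}\le Q\le\lambda^{-1}$, and \eqref{vino}
gives
$$|\Sigma|\le\exp\Big(O(T)-\frac{L}{Cm^2\ln N}\Big).$$
In each case $|\Sigma|\le\exp(O(T)-T/(Cc_0))$. This is at most $e^{-T}$ when
$c_0$ is small enough.
\end{proof}

The next lemma says that adding a harmonic quadratic hardly changes the local
statistics of $H$ modulo $1$. Let $c_1$ be a small constant, chosen in the
proof.

\begin{lemma}[Invariance]\label{invariance}
Let $S$ be an integer with $N^2\le S\le\exp(c_1T/m^2)$. Let $\gamma$ be a real
functional of $\theta:[-S,S]^2\cap\Z^2\to\R$. Suppose that $\gamma$ has size
$O(1)$, has Lipschitz constant $O(1)$ in the supremum norm, and is unchanged
when an integer-valued function is added to $\theta$. Then, uniformly over
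real harmonic polynomials $\mathcal Q$ of degree at most $2$,
$$\avg_x\gamma\big(H(x+\cdot)+\mathcal Q\big)
=\avg_x\gamma\big(H(x+\cdot)\big)+O(N^{-2}).$$
\end{lemma}

\begin{proof}
We first reconstruct $H(x+\cdot)$ approximately from its values on
$\mathcal P$. Given values on $\mathcal P$, solve $\Delta\theta=0$ row by row
to obtain values on $\{0,\dots,m\}^2$. Then extend to $[-S,S]^2$ by Lagrange
interpolation of degree $m$ in each variable. At integer points, the Lagrange
basis polynomials for the nodes $0,\dots,m$ take integer values, with absolute
sum at most $(4S)^m$. So the resulting linear map $\mathcal L$ has an integer
matrix, with absolute row sums at most $7^m(4S)^{2m}\le S^{3m}$.

The map $\mathcal L$ reproduces $\mathcal Q$ exactly. For $H(x+\cdot)$ the
first stage is exact. By Lemma \ref{potential}(i) and the interpolation error
formula, the error in the second stage is at most
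$$n(CS^2/R)^{m+1}\le nR^{-(m+1)/2}\le1/n,$$
since $S\le R^{1/8}$. We may therefore replace $\gamma$ by
$\gamma\circ\mathcal L$. This is a function on the torus
$(\R/\Z)^{\mathcal P}$, with Lipschitz constant $O(S^{3m})$.

Convolve it with the Fej\'er kernel of degree $S^{4m}$ in each of the $6m+2$
coordinates. This changes it by $O(m^2S^{-m}\ln S)=O(N^{-2})$. The result is a
trigonometric polynomial with bounded coefficients and at most $S^{Cm^2}$
frequencies $\varphi:\mathcal P\to\Z$. If $c_1$ is small, then
$S^{Cm^2}\le e^{T/2}$, and every such frequency has $\|\varphi\|_1\le e^T$.

If the moments of $\varphi$ of orders $0,1,2$ all vanish, then
$\sum_z\varphi(z)\mathcal Q(z)=0$, so $\varphi$ contributes equally to the two
averages. By Lemma \ref{expsum}, all the other frequencies together contribute
$O(e^{-T/2})=O(N^{-2})$ to each.
\end{proof}

For the block centered at $0$, a real function $\theta$, and $p\in\R^2$,
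define the {\dof block energy}
$$E(\theta,p):=\min_{V\text{ integer-valued}}
\big\langle(\nabla V-\nabla\theta-p)^2\big\rangle .$$
Rounding shows that $0\le E\le2$. By the triangle inequality for $\sqrt E$,
the energy is $O(1)$-Lipschitz in $p$ and in $\nabla\theta$, for the supremum
norm. It is $\Z^2$-periodic in $p$, and is unchanged when an integer-valued
function is added to $\theta$. Adding a linear function to $\theta$ has the
same effect as translating $p$.

Let $E^\circ(\theta,p)$ be $E(\theta,p)$ minus its mean over $p\in[0,1]^2$.
With $M:=\lceil N^2\rceil$, we average over a row of well separated blocks:
$$\Gamma(\theta,p):=\frac1M\sum_{k=1}^M
E^\circ\big(\theta(kM\ell e_1+\cdot),p\big).$$

\begin{lemma}[Flat energy]\label{flat}
If $S:=2M^2\ell\le\exp(c_1T/m^2)$, then
$$\avg_x\ \sup_p\big|\Gamma(H(x+\cdot),p)\big|\lesssim N^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $\gamma(\theta):=\int_{[0,1]^2}\Gamma(\theta,p)^2\,dp$. For
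$\xi\in[0,1]^2$, put
$$\mathcal Q_\xi(z):=\frac{\xi_1(z_1^2-z_2^2)/2+\xi_2z_1z_2}{M\ell}.$$
On the $k$th block, $\nabla\mathcal Q_\xi=-k\xi+O(1/M)$. So for every
$\theta$,
$$\Gamma(\theta+\mathcal Q_\xi,p)=\frac1M\sum_{k=1}^M
E^\circ\big(\theta(kM\ell e_1+\cdot),p-k\xi\big)+O(1/M).$$
If $p$ and $\xi$ are independent and uniform, then the points $p-k\xi$ are
pairwise independent and uniform modulo $\Z^2$. The summands are thus bounded,
centered and uncorrelated. It follows that
$\int\gamma(\theta+\mathcal Q_\xi)\,d\xi\lesssim1/M$ for every $\theta$.

Lemma \ref{invariance} now gives $\avg_x\gamma(H(x+\cdot))\lesssim N^{-2}$.
Since $\Gamma$ is bounded and Lipschitz in $p\in(\R/\Z)^2$, we have
$\sup_p|\Gamma|^4\lesssim\gamma$. H\"older's inequality completes the proof.
\end{proof}

\section{Proof of the sublogarithmic bound}\label{inner-sec}

We keep the notation of Section \ref{equi-sec}, and put
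$\delta:=(m^2\ln N/T)^{1/2}$. Since $T\le N$, we have $\delta\ge N^{-1/2}$.

\begin{lemma}[Inner scales]\label{inner}
If $2R_0\le R<R_2$, then $X_R=O(\delta^{1/2})$.
\end{lemma}

\begin{proof}
Since $X_R=O(1)$, we may assume \eqref{assume}. We first choose a block size
at which $Z$ is close to a constant flow in a weak sense. Then we compare
block energies.

\smallskip\noindent{\em Choice of block size.}
Let $\eps'$ and $\tau'$ be the restrictions of $\eps$ and $\tau$ to the edges
within $B(20R)$. The flow $Z':=\tau'+\eps'-P\eps'$ is divergence-free, and
$\|Z'\|_2\lesssim R$. On $B(10R)$ we have $Z=Z'+Z''$, where
$Z'':=-P(\eps-\eps')$. By \eqref{far}, $Z''$ has Lipschitz constant $O(1/R)$
there.

Given $\ell$, split $Z'=Z_{\rm lo}+Z_{\rm mid}+Z_{\rm hi}$ by restricting its
Fourier transform on $[-\pi,\pi]^2$ to the three ranges
$$|\xi|<\frac1{M^3\ell},\qquad \frac1{M^3\ell}\le|\xi|<\frac M\ell,\qquad
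|\xi|\ge\frac M\ell .$$
The middle ranges for $\ell=M^4,M^8,M^{12},\dots$ are disjoint. If $C_0$ is
large, then $\gtrsim\delta^{-2}$ of these values satisfy
$S:=2M^2\ell\le\exp(c_1T/m^2)$. By Parseval's identity, we can choose one of
them for which
$$\|Z_{\rm mid}\|_2\lesssim\delta R .$$

The flow $Z_{\rm hi}$ is divergence-free and has only high frequencies. So
there is a function $\Psi$ on the faces such that $Z_{\rm hi}(e)$ is the value
of $\Psi$ to the left of $e$ minus its value to the right, and
$$\|\Psi\|_2\lesssim(\ell/M)R .$$
Finally, the field $q:=Z_{\rm lo}+Z''$ varies slowly. For $|z|\le2S$,
$$\sum_{x\in\mathcal A}|q(x+z)-q(x)|^2
\lesssim S^2\Big(\frac{R^2}{M^6\ell^2}+1\Big)\lesssim\frac{R^2}{M^2}.$$

\smallskip\noindent{\em One block.}
Fix $x\in\mathcal A$ and $1\le k\le M$, and consider the block centered at
$x+kM\ell e_1$. Let $\bar q$ be the constant flow $q(x)$. On the block,
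$Z-\bar q=Z_{\rm hi}+Y$, where $Y:=Z_{\rm mid}+q-\bar q$. Define
$\alpha,\eta\ge0$ by
$$\alpha^2:=1+\langle(Z-\bar q)^2\rangle,\qquad
\eta^2:=\langle Y^2\rangle+\ell^{-4}\sum_F\Psi(F)^2,$$
the sum being over faces within distance $3\ell$ of the center. The estimates
above give
\begin{equation}\label{means}
\frac1{MR^2}\sum_{x,k}\alpha^2\lesssim1,\qquad
\frac1{MR^2}\sum_{x,k}\eta^2\lesssim\delta^2+M^{-2}\lesssim\delta^2 .
\end{equation}

We claim that every function $w$ satisfies
\begin{equation}\label{weak}
\big|\langle(Z-\bar q)\nabla w\rangle\big|
\lesssim\eta\,\langle(\nabla w)^2\rangle^{1/2}.
\end{equation}
For the part $Y$, this is the Cauchy--Schwarz inequality. For the part
$Z_{\rm hi}$, let $\zeta_F$ be the minimum of $\zeta_e$ over the edges of $F$.
As $\nabla w$ has no circulation,
$$\langle Z_{\rm hi}\nabla w\rangle
=\sum_F\Psi(F)\sum_{e\in\partial F}(\zeta_e^2-\zeta_F^2)\nabla w(e),$$
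with $\partial F$ oriented anticlockwise. Now
$0\le\zeta_e^2-\zeta_F^2\lesssim\zeta_e\ell^{-2}$, and Cauchy--Schwarz again
gives \eqref{weak}.

Write $E_k(p):=E(H(x+kM\ell e_1+\cdot),p)$ and
$p:=\bar q-\frac12\nabla\rho$. The vector $p$ does not depend on $k$. For
$y\in\R^2$, the energy $E_k(p+y)$ is the minimum of
$\langle(\nabla U'-\nabla H-\bar q-y)^2\rangle$ over all $U'$ with $U'-U$
integer-valued. The actual function $U$ satisfies
$\nabla U-\nabla H-\bar q=Z-\bar q-\omega$. Denote its energy by
$E^*:=\langle(Z-\bar q-\omega)^2\rangle$.

Let $U'$ attain $E_k(p)$, and put $w:=U'-U$. The triangle inequality gives
$\langle(\nabla w)^2\rangle^{1/2}\lesssim\alpha$. Apply Lemma \ref{minimal} on
each edge, with $\nabla H+\bar q$ in the role of the real parameter. Together
with \eqref{weak}, this yields
$$E_k(p)\ge E^*-C\alpha\eta .$$
In the other direction, use $U$ itself as a competitor for $E_k(p+y)$, where
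$|y|\le1$. The constant flow $y$ is a gradient, so \eqref{weak} gives
$$E_k(p+y)\le\langle(Z-\bar q-\omega-y)^2\rangle
\le E^*+2\langle\omega y\rangle+|y|^2+C\eta .$$
Subtracting, we obtain
\begin{equation}\label{tilt}
E_k(p+y)-E_k(p)\le2\langle\omega y\rangle+|y|^2+C\alpha\eta .
\end{equation}

\smallskip\noindent{\em Averaging.}
Put
$\bar\omega(x):=M^{-1}\sum_{k=1}^M\sum_z\zeta(z)^2\omega(x+kM\ell e_1+z)$.
Take $y=-\bar\omega(x)$ in \eqref{tilt} and average over $k$. This gives
$$|\bar\omega(x)|^2\le2\sup_{p'}\big|\Gamma(H(x+\cdot),p')\big|
+\frac CM\sum_k\alpha\eta .$$
By Lemma \ref{flat}, \eqref{means} and Cauchy--Schwarz,
$$\frac1{R^2}\sum_{x\in\mathcal A}|\bar\omega(x)|^2
\lesssim N^{-1/2}+\delta\lesssim\delta .$$
Since $S/R\le1/S\le\delta$, the lemma now follows from \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We bound the sum in \eqref{dyadic}. The ranges $[R_2,NR_2]$ and
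$[R_1/N^2,R^*]$ contain $O(\ln N)$ powers of two, each contributing $O(1)$. By
Lemma \ref{middle}, the range between them contributes $O(1)$ in total.

Now let $R<R_2$, and note that $m\le5N/L$. If $R\le R_2^{1/2}$, the first term
attains the minimum in the definition of $T$. If $R>R_2^{1/2}$, then $m=O(1)$.
So Lemma \ref{inner} and the bound $X_R=O(1)$ give
$$|X_R|\lesssim\min\Big\{1,\frac{N(\ln N)^{1/2}}{L^{5/4}}\Big\}
+\min\Big\{1,\Big(\frac{\ln N}{\ln(R_2/R)}\Big)^{1/4}\Big\}.$$
The values of $L=\ln R$ are spaced $\ln2$ apart. Splitting the sum at
$L=N^{4/5}(\ln N)^{2/5}$ shows that the first terms add up to
$O(N^{4/5}(\ln N)^{2/5})$. The second terms add up to
$O(N^{3/4}(\ln N)^{1/4})$. Hence $|D_n|\lesssim N^{4/5}(\ln N)^{2/5}$.
\end{proof}

\section*{Open questions}

\begin{enumerate}
\item[(i)] Is $D_n$ bounded for the configuration \eqref{config}? Estimate
\eqref{vino} gives nothing for $\ln R$ below $N^{2/3}$, so the present method
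cannot reach an exponent smaller than $2/3$. Can that exponent be reached?
\item[(ii)] Is the order $\ln n$ in Theorem \ref{any}(i) attained on $\Z^d$
for $d\ge3$?
\item[(iii)] What is the order of $D_n$ on $\Z^2$ when the initial rotors are
independent and uniform?
\end{enumerate}

\end{document}
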